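\documentclass{article}
\usepackage{amsmath}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{Escape of an electron from a correlated layer on helium:\\
bounds for arbitrary interactions and magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the action for an electron tunneling out of a 2-d electron system, with no hydrodynamic or harmonic approximation. At every temperature, and in a magnetic field of any strength and direction, the exact many-body action of a bounce lies between those of two 1-d potentials given by equilibrium free energies. In particular, for a given barrier, no in-plane interaction can raise the bounce exponent above its one-electron value or lower it below its zero-field value. Both limits are sharp.
\end{abstract}

An electron that tunnels away from a helium surface leaves behind a strongly correlated liquid or crystal. A magnetic field $B_\|$ along the surface couples its escape to the in-plane motion, and the resulting change of the rate has been measured.$^{1}$ Ao$^{2}$ described the remaining electrons by linearized hydrodynamics and gave the action to order $B_\|^2$. He later obtained the action functional of an electron that is free in the plane to all orders.$^{3}$ The most complete theory we know is that of Sharpee, Dykman and Platzman.$^{4}$ They treated a harmonic Wigner crystal, with a barrier independent of the in-plane positions, and found that the recoil of the crystal always raises the rate above the one-electron value. For a liquid they proposed their action as the lowest term of a cumulant expansion. Here we prove the comparison with one electron for an arbitrary in-plane system, to all orders in the field and the interaction. We obtain it from two-sided bounds that also allow for the Coulomb coupling of the barrier to the other electrons.

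As in Refs.[2,4], we single out the escaping electron and neglect its exchange with the others, which stay in the plane. The others may have any statistics and be in any phase. We put $\hbar=k_B=1$ and $\beta=1/T$, take $B_\|$ along $y$, and write $\omega_c=eB_\|/mc$. The Hamiltonian is $H=p_z^2/2m+h(z)$, with
\[
\begin{split}
h(z)&=e^{im\omega_c zx}\,[h_0+W(z)]\,e^{-im\omega_c zx}\\
&=h_0-\omega_c z\Pi+\tfrac12 m\omega_c^2z^2+W(z).
\end{split}\tag{1}
\]
Here $x$ and $z\in[0,L]$ are coordinates of the escaping electron, and $\Pi$ is its kinetic momentum along $x$ at $B_\|=0$. The operator $h_0\ge\Pi^2/2m$ is the in-plane Hamiltonian of all $N$ electrons. It contains their kinetic energy in any perpendicular field $B_\perp$, and a potential ${\cal V}\ge0$ for their repulsion, confinement and any disorder. We assume $\Tr e^{-th_0}<\infty$ for all $t>0$, as in a finite sample.

The term $W(z)$ is a real function of $z$ and of all in-plane positions, bounded and twice continuously differentiable in $z$ in the supremum norm. It contains the image and applied potentials, and the change with height of the Coulomb interaction, smoothed over the thickness of the layer. Primes denote $z$ derivatives. The free energy of an operator $Y$ is $f[Y]=-T\ln\Tr e^{-\beta Y}$, and the adiabatic potential is
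\[
V_A(z)=f[h(z)]=f[h_0+W(z)].\tag{2}
\]
By the first line of eq.(1) it does not depend on $B_\|$.

The central object is the action obtained by tracing out the in-plane motion exactly.$^{5}$ A path will mean a continuous, even, $\beta$-periodic function $z(\tau)$. Its action is
\[
\begin{gathered}
{\cal A}[z]=\int_0^\beta\tfrac12m\dot z^2\,d\tau+\Phi[z],\qquad
e^{-\Phi[z]}=\Tr K^\dagger K,\\
K={\cal T}\exp\Big[-\int_0^{\beta/2}h(z(\tau))\,d\tau\Big].
\end{gathered}\tag{3}
\]
We call a path bounce-shaped if it is nondecreasing on $[0,\beta/2]$. Fix a reference height $a\in[0,L]$. For numbers $\epsilon,D$ and a function $\tilde\epsilon(s)$ define
\[
C(z;\epsilon,D,\tilde\epsilon)=\epsilon+(z-a)D
+(z-a)\int_a^z\frac{\epsilon-\tilde\epsilon(s)}{(s-a)^2}\,ds.\tag{4}
\]
This expression is linear in $(\epsilon,D,\tilde\epsilon)$, and it decreases when $\tilde\epsilon$ increases, for either sign of $z-a$. We introduce a second potential,
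\[
\begin{gathered}
V_a^+(z)=\tfrac12m\omega_c^2(z-a)^2+C\big(z;V_A(a),V_A'(a),G_a\big),\\
G_a(s)=f[\,h_0+W(s)-(s-a)W'(s)\,].
\end{gathered}\tag{5}
\]
Our main result is the following. {\it For every bounce-shaped path, every $a$, and all $N$, $T>0$, $B_\|$ and $B_\perp$,}
\[
\int_0^\beta V_A(z(\tau))\,d\tau\;\le\;\Phi[z]\;\le\;\int_0^\beta V_a^+(z(\tau))\,d\tau.\tag{6}
\]
{\it The left inequality holds for all paths.}

The right inequality is the difficult one. Feynman's variational principle is not directly available, because the weight of the in-plane path integral is complex in a magnetic field.$^{6}$ The Golden--Thompson inequality has the required direction, but its direct extension to three factors is false, and the general extension involves complex rotations of the factors.$^{7}$ We shall use the ordering of the heights along a bounce. We need two known facts about Hermitian matrices $X$ and $Y$. One is Segal's inequality$^{8}$ for the operator norm, $\|e^{X+Y}\|\le\|e^Xe^Y\|$. The other is the Furuta inequality for the chaotic order:$^{9}$ if $Y\ge X$ and $p,r>0$, then $(e^{rX/2}e^{pY}e^{rX/2})^{r/(p+r)}\ge e^{rX}$. Since the logarithm is operator monotone,
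\[
Y\ge X\quad\Longrightarrow\quad
\ln\big(e^{rX/2}e^{pY}e^{rX/2}\big)\ge(p+r)X.\tag{7}
\]

We first derive eq.(6) for step functions, for which
\[
K=e^{-t_nh(z_n)}\cdots e^{-t_1h(z_1)},\qquad t_j>0,\quad\sum_jt_j=\beta/2.
\]
H\"older's inequality for Schatten norms$^{10}$ gives
\[
\|K\|_2\le\prod_j\|e^{-t_jh(z_j)}\|_{\beta/t_j}=\exp\Big[-\sum_jt_jV_A(z_j)\Big],
\]
which is the left inequality. For the right one we take $z_1\le\dots\le z_n$ and proceed in three steps.

In the first step $h(z)$ is any twice continuously differentiable family of $M\times M$ Hermitian matrices, and we bound the norm of $K$. Put $\tilde h(s)=h(s)-(s-a)h'(s)$. Let $\epsilon$ and $\tilde\epsilon(s)$ be the lowest eigenvalues of $h(a)$ and $\tilde h(s)$, and let $\phi$ be a normalized ground state of $h(a)$. Define
\[
c(z)=C\big(z;\epsilon,\langle\phi|h'(a)|\phi\rangle,\tilde\epsilon\big),\qquad
X(z)=\frac{c(z)-h(z)}{|z-a|}.\tag{8}
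\]
The integrand in eq.(4) is bounded, since $\|\tilde h(s)-h(a)\|\le\frac12(s-a)^2\sup\|h''\|$. Differentiation gives
\[
X'(z)=\mathrm{sgn}(z-a)\,\frac{\tilde h(z)-\tilde\epsilon(z)}{(z-a)^2}.\tag{9}
\]
Thus $X(z)$ increases, as a matrix, when $z$ moves away from $a$ on either side. Also $\langle\phi|X(z)|\phi\rangle\to0$ as $z\to a$. Hence $\langle\phi|X(z)|\phi\rangle\ge0$ for all $z\ne a$.

By continuity we may assume $z_{l-1}<a<z_l$ for some $l$, allowing either side to be empty. With $X_j=X(z_j)$ and $s_j=t_j|z_j-a|$ we have $e^{\sum_jt_jc(z_j)}K=K_+K_-$, where
\[
K_+=e^{s_nX_n}\cdots e^{s_lX_l},\qquad
K_-^\dagger=e^{s_1X_1}\cdots e^{s_{l-1}X_{l-1}}.
\]
In both products the matrices $X_j$ increase from right to left. For $j\ge l$ set $Q_j=e^{s_jX_j}Q_{j+1}e^{s_jX_j}$, with $Q_{n+1}=1$. We claim that
\[
\ln Q_j\ge2(s_j+\dots+s_n)X_j.
\]
For $j=n$ this is an equality. If it holds for $j+1$, then $Q_{j+1}=e^{pY}$ with $p=2(s_{j+1}+\dots+s_n)$ and $Y\ge X_{j+1}\ge X_j$. Eq.(7) with $r=2s_j$ then gives it for $j$.

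It follows that $R_+=\frac12\ln K_+^\dagger K_+=\frac12\ln Q_l$ has a nonnegative expectation value in $\phi$. By the same argument so does $R_-=\frac12\ln K_-K_-^\dagger$. Polar decomposition and Segal's inequality give
\[
\|K_+K_-\|=\|e^{R_+}e^{R_-}\|\ge\|e^{R_++R_-}\|\ge e^{\langle\phi|R_++R_-|\phi\rangle}\ge1,
\]
that is,
\[
\ln\|K\|+\sum_jt_jc(z_j)\ge0.\tag{10}
\]

In the second step we pass from the norm to the trace by the standard device of antisymmetric tensor powers.$^{11}$ Let $\sigma_1\ge\sigma_2\ge\dots$ be the singular values of $K$. Let $\epsilon_i$ and $\tilde\epsilon_i(s)$ be the eigenvalues of $h(a)$ and $\tilde h(s)$ in increasing order, and let $\phi_i$ be the eigenvectors of $h(a)$. Define $c_i(z)$ from these as in eq.(8). Now apply eq.(10) to $k$ fictitious free fermions whose one-body Hamiltonian is $h(z)$. Their propagator has norm $\sigma_1\cdots\sigma_k$, and their ground state at $a$ is $\phi_1\wedge\dots\wedge\phi_k$. By linearity their function $c$ is $c_1+\dots+c_k$. Therefore
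\[
\sum_{i\le k}\Big[\ln\sigma_i+\sum_jt_jc_i(z_j)\Big]\ge0,\qquad k=1,\dots,M.\tag{11}
\]
Let $w_i\propto e^{-\beta\epsilon_i}$ be the normalized Gibbs weights, with $w_{M+1}=0$ and entropy $\eta=-\sum_iw_i\ln w_i$. We multiply eq.(11) by $w_k-w_{k+1}\ge0$ and sum over $k$. Concavity of the logarithm gives $\ln\sum_i\sigma_i^2\ge2\sum_iw_i\ln\sigma_i+\eta$. Since $2T\sum_jt_j=1$, we find
\[
\Phi\le2\sum_jt_j\Big[\sum_iw_ic_i(z_j)-T\eta\Big].
\]
By the Gibbs variational principle, $\sum_iw_i\epsilon_i-T\eta=f[h(a)]$ and $\sum_iw_i\tilde\epsilon_i(s)-T\eta\ge f[\tilde h(s)]$. The linearity and monotonicity of eq.(4) then yield
\[
\Phi\le2\sum_jt_j\,C\big(z_j;f[h(a)],\langle h'(a)\rangle,f[\tilde h]\big),\tag{12}
\]
where the brackets denote the thermal average for $h(a)$.

In the third step we return to the operators of eq.(1). We project them on the lowest $M$ eigenstates of $h_0$, apply eq.(12), and let $M\to\infty$. Each of $h(z)$, $\tilde h(s)$ and $h(a)+\mu h'(a)$, with $\mu$ real, has the form domain of $h_0$ and is bounded below by $h_0/2-{\rm const}$. By the Rayleigh--Ritz method, the projected eigenvalues decrease to the exact ones and the projected semigroups converge strongly. The partition functions converge monotonically, so the semigroups converge also in trace norm.$^{10}$ Hence $\Phi$ and all the free energies converge. So does $\langle h'(a)\rangle$, which is the derivative at $\mu=0$ of the concave function $f[h(a)+\mu h'(a)]$. The integrand in eq.(4) stays below $\frac12\sup\|h''\|$ in modulus, and $h''=m\omega_c^2+W''$ is bounded. Thus eq.(12) holds in the limit.

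For these operators, $\tilde h(s)+\frac12m\omega_c^2(s-a)^2$ is the image of $h_0+W(s)-(s-a)W'(s)$ under the unitary map $e^{im\omega_cax}$. Consequently
\[
f[\tilde h(s)]=G_a(s)-\tfrac12m\omega_c^2(s-a)^2.
\]
Also $f[h(a)]=V_A(a)$ and $\langle h'(a)\rangle=V_A'(a)$. The function $C$ in eq.(12) is therefore $V_a^+(z_j)$.

It remains to approximate a path uniformly by step functions, which can be taken nondecreasing if the path is bounce-shaped. Expand $K^\dagger K$ in the Dyson series in $h(z)-h_0$. For $t\le\beta$, the operator $t^{1/2}[h(z)-h_0]e^{-th_0/2}$ is uniformly bounded and Lipschitz in $z$. We use this for one half of each free propagator, and H\"older's inequality for the other halves. The term of order $n$ then has trace norm at most ${\rm const}^n\,\Tr e^{-\beta h_0/2}/(n/2)!$, and it is continuous under uniform convergence of $z(\tau)$. Hence so is $e^{-\Phi}$. This completes the proof of eq.(6).

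For a linear matrix family $h(z)=A+zB$, and $a$ equal to the time average $\bar z$, eq.(12) reads
\[
\Tr K^\dagger K\ge\Tr\exp\Big[-2\sum_jt_j(A+z_jB)\Big].
\]
Thus the Golden--Thompson inequality does extend to any number of such factors without rotations, provided the $z_j$ are ordered.

We now turn to the escape rate $\Gamma\sim e^{-S}$. Let $V_A$ rise strictly from $V_A(0)=0$ to a maximum $V_t$ at $z_t$, and then fall strictly to $V_A(L)\le0$. For the narrow well on helium, $z=0$ represents the inner turning point of the ground subband. We adopt the usual semiclassical prescription$^{5}$ for the coordinate $z$ alone, by which $S$ is the action at the lowest pass leading out of the well. Precisely, $S=\inf\sup{\cal A}$. The supremum runs along a family of paths, continuous in the uniform norm, which joins $z\equiv0$ to $z\equiv L$, and the infimum runs over all such families. Write
\[
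I_E[V]=2\int_{z_-}^{z_+}\sqrt{2m(V-E)}\,dz,
\]
where $V(z_\pm)=E$ and $V>E$ in between. {\it Then}
\[
\min_{0\le E'\le V_t}\big\{\beta E'+I_{E'}[V_A]\big\}\;\le\;S\;\le\;\beta E+I_E[V_a^+].\tag{13}
\]
{\it On the right one may take any $a$ and $E$ such that the orbit $m\dot z^2/2=V_a^+-E$ makes its round trip in a time at most $\beta$, and $V_A\le E$ outside its turning points.}

For the left side, let $v(z)={\rm sgn}(z-z_t)[V_t-V_A(z)]$. Along any family, $v(\min z)+v(\max z)$ changes sign. Where it vanishes, the extreme points of the path are the two turning points of $V_A$ at some $E'\in[0,V_t]$. For that path we use eq.(6) and $m\dot z^2/2+V_A-E'\ge|\dot z|\sqrt{2m(V_A-E')}$.

For the right side we construct a family. First move a constant path from $0$ to $z_-$. Next let the path follow the orbit out to a height $\ell$ and back, waiting at $z_-$ for the rest of the period, and raise $\ell$ to $z_+$. Transfer the waiting time gradually from $z_-$ to $z_+$, and retract the lower end of the path along the orbit up to $z_+$. Finally move the constant path to $L$. The constant paths have ${\cal A}=\beta V_A\le\beta E$. All the others are bounce-shaped, and eq.(6) gives them ${\cal A}\le\beta E+I_E[V_a^+]$. This proves eq.(13).

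Suppose now that the barrier does not depend on the in-plane positions, as assumed in Ref.[4]. Then $G_a(s)=V_A(s)-(s-a)V_A'(s)$, and the integrand in eq.(4) is the derivative of $[V_A(s)-V_A(a)]/(s-a)$. Hence
\[
V_a^+(z)=V_A(z)+\tfrac12m\omega_c^2(z-a)^2.
\]
For a general barrier the same relation holds up to terms of second order in the position-dependent part of $W$, since to first order that part is replaced by its average. Choosing $a=\bar z$ in eq.(6), we obtain for a position-independent barrier
\[
0\le\Phi[z]-\int_0^\beta V_A\,d\tau\le
\frac{m\omega_c^2}{2}\Big[\int_0^\beta z^2\,d\tau-T\Big(\int_0^\beta z\,d\tau\Big)^2\Big].\tag{14}
\]
The right side is the magnetic term of Refs.[2,3], which is exact for a lone electron at $B_\perp=0$. Let ${\cal A}_1$ and $S_1$ be the action and the exponent of that electron. {\it Then, for every in-plane system, every $B_\perp$ and every $T>0$,}
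\[
S(B_\|=0)\;\le\;S(B_\|)\;\le\;S_1(B_\|).\tag{15}
\]
The left side follows at once from eq.(14). For the right side, take any family and replace each path by its nondecreasing rearrangement on $[0,\beta/2]$. This operation fixes constant paths and is a contraction in the uniform norm. It preserves the integrals of $V_A$, $z$ and $z^2$, and does not increase that of $\dot z^2$. It therefore gives a bounce-shaped family with no larger ${\cal A}_1$, on which ${\cal A}\le{\cal A}_1$.

Neither side of eq.(15) can be improved without further information on $h_0$. For one electron in a parabolic in-plane trap of frequency $\omega_0$, the Fourier mode $\nu_n=2\pi nT$ of the magnetic term is multiplied$^{3}$ by $\nu_n^2/(\nu_n^2+\omega_0^2)$. As $\omega_0\to0$ this factor tends to one uniformly in $n\ne0$, so $S\to S_1$. As $\omega_0\to\infty$ the term is at most $(\omega_c/\omega_0)^2$ times the kinetic action, so $S\to S(B_\|=0)$.

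The monotonicity in eq.(9) also bounds the escape current with no semiclassical approximation. Define $c(z)$ and $X(z)$ by eq.(8) for the operators of eq.(1), so that $c$ is the zero-temperature form of $V_a^+$. Take $a<z_{\rm in}<z_{\rm out}$, and attach an ideal lead by setting $h(z)=h(z_{\rm out})$ for $z>z_{\rm out}$. Let $\psi(z)$ be a vector in the in-plane Hilbert space which solves $H\psi=E\psi$, with locally finite energy, on a half-line containing $z_{\rm in}$ in its interior. Let it be outgoing or decaying in each channel of the lead, with total current $j$. Denote its excess energy at the entrance by
\[
\delta=\langle\psi|h-c|\psi\rangle/\|\psi\|^2\quad\mbox{at }z=z_{\rm in}.
\]
We have $\delta\le0$ if $\psi(z_{\rm in})$ is proportional to the in-plane ground state $\phi$.

Choose $\lambda>0$ and put $V=c+\lambda(z-a)$. Suppose that $V(z_{\rm out})=E-\kappa^2/2m$ with $\kappa>0$. Let $\chi$ solve the 1-d equation $\chi''=2m(V-E)\chi$, with $\chi=1$ and $\chi'=-\kappa$ at $z_{\rm out}$. Assume that the barrier is opaque, in the sense that $\chi>0$ and $-\chi'/\chi\ge1/[4(z-a)]$ on $[z_{\rm in},z_{\rm out}]$. {\it Then, with $k_m$ the largest wave number of an open channel,}
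\[
k_m\,j\;\ge\;(z_{\rm out}-a)\Big[\lambda-\frac{\delta}{z_{\rm in}-a}\Big]
\frac{\|\psi(z_{\rm in})\|^2}{\chi(z_{\rm in})^2}.\tag{16}
\]
The factor $\chi(z_{\rm in})^{-2}$ is the penetration factor of the 1-d barrier $V$.

To prove eq.(16) we use a weighted energy of the kind familiar from resolvent estimates.$^{12}$ The vector $u=\psi/\chi$ obeys $u''+2(\chi'/\chi)u'=2m(h-V)u$. Put
\[
J(z)=\frac{\|u'\|^2}{2m(z-a)}+\langle u|X+\lambda|u\rangle.
\]
Because the form $h(z)$ is Lipschitz in $z$, the derivative $\psi'$ also has locally finite energy, and $J$ is absolutely continuous. The cross terms in its derivative cancel, leaving
\[
J'=\Big[-\frac{4\chi'}{\chi}-\frac1{z-a}\Big]\frac{\|u'\|^2}{2m(z-a)}+\langle u|X'|u\rangle\ge0.
\]
At the entrance, $J\ge[\lambda-\delta/(z_{\rm in}-a)]\,\|u\|^2$. At the exit, $u=\psi$ and $u'=\psi'+\kappa\psi$. An open channel, with $\psi_n'=ik_n\psi_n$, contributes $k_n^2|\psi_n|^2/m$ to $(z_{\rm out}-a)J$. A closed one, with $\psi_n'=-q_n\psi_n$, contributes $-\kappa q_n|\psi_n|^2/m\le0$. Since $j=\sum_{\rm open}k_n|\psi_n|^2/m$, we have $(z_{\rm out}-a)J(z_{\rm out})\le k_mj$, and eq.(16) follows.

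As an example we take the position-independent triangular barrier $V_A=U_0-Fz$, with a steep wall at $z=0$ and $L$ large. Let $\tau_0=\sqrt{2mU_0}/F$ and $b=\omega_c\tau_0>0$. In eq.(13) we put $E=m\omega_c^2a^2/2$, so that
\[
V_a^+-E=U_0-(F+m\omega_c^2a)z+\tfrac12m\omega_c^2z^2.
\]
The round trip takes the time $2\theta/\omega_c$, where $\coth\theta=(F+m\omega_c^2a)/(bF)$. Evaluating $I_E$, we find for any in-plane system
\[
S\le\frac{2U_0}{\omega_c}\Big[\coth\theta-\frac{\theta}{\sinh^2\theta}\Big]
+\frac{U_0}{T}\Big[\coth\theta-\frac1b\Big]^2,\tag{17}
\]
whenever $0<\theta<\omega_c/2T$ and $\tanh\theta\le b$. For $b<1$ and $T<\omega_c/(2\,{\rm artanh}\,b)$ we may set $\tanh\theta=b$. The zero-field exponent is then $S_0=4U_0\tau_0/3$, and
\[
1\le\frac{S}{S_0}\le\frac{3}{2b^3}\big[b-(1-b^2)\,{\rm artanh}\,b\big]<\frac32.\tag{18}
\]
At $b=1/2$ this fixes the many-body exponent to within 6\%, whatever the density, the perpendicular field or the phase of the layer.

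In weak fields the position of $\Phi$ within the range of eq.(14) can be narrowed by sum rules. Write $z(\tau)=\sum_n\zeta_ne^{i\nu_n\tau}$. The term of order $B_\|^2$ in $\Phi$ is the cumulant of Ref.[4],
\[
\tfrac12\beta m\omega_c^2\sum_n|\zeta_n|^2[1-\rho(\nu_n)],\qquad
\rho(\nu)=\frac1m\int_0^\beta e^{i\nu\tau}\langle\Pi(\tau)\Pi(0)\rangle\,d\tau.
\]
Eq.(2) implies $\rho(0)=1$. For $\nu\ne0$ the spectral representation therefore makes $\rho(\nu)$ the average of $\omega^2/(\nu^2+\omega^2)$ over a probability distribution of $\omega$. For $B_\perp=0$ and smooth confinement and repulsion, the usual double commutators give its moments as $M_2=\langle\partial_x^2{\cal V}\rangle/m$ and $M_4=\sum_{i=1}^N\langle|\nabla_i\partial_x{\cal V}|^2\rangle/m^2$. The Schwarz and Jensen inequalities yield
\[
\frac{M_2}{\nu^2+M_4/M_2}\le\rho(\nu)\le\frac{M_2}{\nu^2+M_2}.\tag{19}
\]
The weak-field formula of Ref.[2] corresponds to $\rho=0$ for $\nu\ne0$, so it strictly overestimates the action when $M_2>0$. The Einstein model of Ref.[4], taken with frequency $\sqrt{M_2}$, gives a lower bound at this order, for a liquid as well as for a crystal.

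We stress that eqs.(6), (14) and (16) are exact under the stated assumptions, while the statements about $S$ concern the bounce exponent and not the prefactor. They do not cover tunneling from a discrete level with a round trip longer than $\beta$, where Ref.[4] predicts enhancement by the field. Also, for $b>1$ the right side of eq.(17) diverges as $T\to0$. It therefore neither establishes nor excludes, beyond the harmonic approximation, the finite zero-temperature rate which Ref.[4] finds at such fields.

\begin{thebibliography}{99}
\bibitem{1} L. Menna {\it et al.}, Phys. Rev. Lett. {\bf 70}, 2154 (1993).
\bibitem{2} P. Ao, {\it Escape of trapped electrons from a helium surface: a dynamical theory}, arXiv preprint (August 1993).
\bibitem{3} P. Ao, {\it Magnetic field effect on an electron tunneling out of a confining plane}, cond-mat/9403049.
\bibitem{4} T. Sharpee, M.I. Dykman and P.M. Platzman, {\it Tunneling from a correlated 2D electron system transverse to a magnetic field}, cond-mat/0103151. See also, by the same authors, cond-mat/9907244, cond-mat/0006492, and Phys. Rev. A {\bf 65}, 032122 (2002).
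\bibitem{5} For influence actions and the bounce prescription with a harmonic bath, see A.O. Caldeira and A.J. Leggett, Ann. Phys. (N.Y.) {\bf 149}, 374 (1983).
\bibitem{6} For this difficulty in the polaron problem, see J.T. Devreese and F. Brosens, Phys. Rev. B {\bf 45}, 6459 (1992).
\bibitem{7} D. Sutter, M. Berta and M. Tomamichel, {\it Multivariate trace inequalities}, arXiv:1604.03023.
\bibitem{8} R. Bhatia, {\it Matrix Analysis} (Springer, 1997), Ch.~IX.
\bibitem{9} M. Fujii, T. Furuta and E. Kamei, Linear Algebra Appl. {\bf 179}, 161 (1993), extending T. Ando, Math. Ann. {\bf 279}, 157 (1987). For a survey, including nested forms, see M. Fujii, Ann. Funct. Anal. {\bf 1}(2), 28 (2010).
\bibitem{10} B. Simon, {\it Trace Ideals and Their Applications}, 2nd ed. (AMS, 2005), Ch.~2. Positive operators that converge strongly, and whose traces converge to the finite trace of the limit, converge in trace norm.
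\bibitem{11} H. Araki, Lett. Math. Phys. {\bf 19}, 167 (1990); T. Ando and F. Hiai, Linear Algebra Appl. {\bf 197/198}, 113 (1994).
\bibitem{12} K. Datchev, Geom. Funct. Anal. {\bf 24}, 740 (2014), following F. Cardoso and G. Vodev, Ann. Henri Poincar\'e {\bf 3}, 673 (2002).
\end{thebibliography}

\end{document}
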